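\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Lat}{\operatorname{Lat}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\be}{\mathbf{e}}

\title{Frobenius extensions and algebraic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the lattices that occur as the lattice of all intermediate rings of a Frobenius extension of simple algebras. Over a field of characteristic other than $2$ and $3$, they are exactly the algebraic lattices whose greatest element is compact. Each such lattice with more than one element is realized by a symmetric Markov extension with trivial centralizer and any prescribed nonzero index. In particular every finite lattice occurs. This solves the algebraic form of Watatani's realization problem and gives a finite index version of the theorem of Gr\"atzer and Schmidt.
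\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

The first object of a Galois theory for a ring extension $N\into M$ is the lattice $\Lat(M/N)$ of subrings of $M$ containing $N$. For a finite separable field extension this lattice is dual to an interval in the subgroup lattice of a finite group. P\'alfy and Pudl\'ak \cite{PP} showed that the question whether every finite lattice is such an interval is equivalent to the finite lattice representation problem of universal algebra, to which a negative solution has recently been announced \cite{O}. Without a finiteness condition there is no obstruction. Every algebraic lattice is a congruence lattice by Gr\"atzer and Schmidt \cite{GS}, and is an interval in the subgroup lattice of an infinite group by T\r{u}ma \cite{Tu}.

A non-commutative extension may have finite index without having a finite Galois group. For an irreducible subfactor of finite index, Watatani \cite{W} proved that the intermediate subfactors form a finite lattice, and asked which finite lattices arise. In finite depth they are described by coideal subalgebras of a weak Hopf algebra \cite{NV}. Xu \cite{X} realized in finite depth the lattices of height two with an even number of atoms.

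The algebraic counterpart of a subfactor of finite index is a symmetric Markov extension, and Kadison and Nikshych \cite{KN} showed that in depth two these too are governed by weak Hopf algebras. In categorical terms, lattices of Frobenius subalgebras have been studied by Ghosh and Palcoux \cite{GP}. By \cite{AGP}, a connected Frobenius algebra has only finitely many separable Frobenius subalgebras when the morphism spaces are finite dimensional over an algebraically closed field.

In this paper we impose no condition on the depth, and solve the realization problem for Markov extensions. Throughout, $k$ is a field of characteristic different from $2$ and $3$.

\begin{theorem}\label{main}
The following are equivalent for a lattice $L$ with at least two elements.
\begin{enumerate}
\item $L$ is algebraic and its greatest element is compact.
\item $L\cong\Lat(M/N)$ for a Frobenius extension $M/N$ of $k$-algebras.
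\item For every $\lambda\in k^\times$ there is a symmetric Markov extension $M/N$ of $k$-algebras, of index $\lambda^{-1}$, such that $C_M(N)=k1$, every intermediate ring is simple, and $L\cong\Lat(M/N)$.
\end{enumerate}
\end{theorem}

Thus every finite lattice occurs, which by \cite{O} is false for finite separable extensions of fields. For finite $L$ we may also prescribe the index of $M$ over each proper intermediate ring arbitrarily in $k^\times$ (Theorem \ref{galois}). Infinite $L$ show that Watatani's finiteness theorem does not extend to simple algebras. We do not settle Watatani's problem for II$_1$ factors: our traces are not positive, and our extensions have infinite dimensional second centralizers (Remark \ref{limits}).

The extension is built from functions on a tree whose edges are colored by the compact elements of $L$. Every set of colors defines an equivalence relation on the tree. We use a class of functions that detects only the relations coming from $L$. Their classes are infinite, but an integral assigns to each a size in $k$, and these sizes become the indices.

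Several ingredients are adapted from other work. Harman and Snowden \cite{HS} compose invariant kernels on an infinite set by means of a field-valued measure. The relation between growth series at $1$ and Euler characteristics goes back to Serre \cite{S}. Lemma \ref{group}(iii) is a form of Tits' description of parabolic subgroups \cite{Ti}, and Lemma \ref{chain} is of the kind known in the model theory of right-angled buildings \cite{BMZ}. Our algebras are modeled on those of Cuntz \cite{C} and Doplicher and Roberts \cite{DR}. We give proofs of everything we use from these sources.

The plan is as follows. In Section 2 we introduce the tree and its tame functions, and determine the equivalence relations that they define. In Section 3 we construct the integral. In Section 4 we define the algebras and show that they form Markov extensions. In Section 5 we find all intermediate rings and prove Theorem \ref{main}.

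\subsection*{Markov extensions}

We use the terminology of \cite{KN}. An extension $M/N$ is \emph{Frobenius} if it has an $N$-bimodule map $E:M\to N$ and finite families $\{x_i\}$, $\{y_i\}$ in $M$, the \emph{dual bases}, with
\[
\sum_i E(fx_i)y_i=f=\sum_i x_iE(y_if)\qquad (f\in M).
\]
It is a \emph{Markov extension of index} $\lambda^{-1}$ if in addition $E(1)=1$, $\sum_i x_iy_i=\lambda^{-1}1$, and $N$ has a trace $T$ with $T(1)=1$ for which $T\circ E$ is a trace on $M$. It is \emph{symmetric} if $E(uf)=E(fu)$ for $u\in C_M(N)$ and $f\in M$. This holds automatically when $C_M(N)=k1$.

\subsection*{Algebraic lattices}

An element of a complete lattice is \emph{compact} if, whenever it lies below a join, it lies below a finite subjoin. The lattice is \emph{algebraic} if each element is a join of compact ones. The compact elements of an algebraic lattice $L$ form a join-semilattice $K$ with $0$. The lattice $L$ is then isomorphic to the lattice of \emph{ideals} of $K$, that is, of nonempty downward closed subsets closed under joins.

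For the rest of the paper we fix a join-semilattice $K$ with least element $0$ and greatest element $1\ne0$, and a function
\[
\mu:K\to k^\times,\qquad \mu(1)=1.
\]

\section{Tame functions on a free product}

Let $C=(K\setminus\{1\})\times(\mathbb Z\setminus\{0\})$. We call its elements \emph{colors}, and we call the involution $(y,j)\mapsto(y,-j)$ the \emph{sign change}. For $x\in K$ put
\[
S_x=\{(y,j)\in C\mid y\ge x\}.
\]
Then $S_0=C$, $S_1=\emptyset$ and $S_x\cap S_{x'}=S_{x\vee x'}$. Moreover $S_{x'}\subseteq S_x$ if and only if $x\le x'$. A \emph{letter} is one of the sets $S_x$ or a one-element subset of $C$. The intersection of two letters is a letter.

Let $\G$ be the free product of groups $T_c$ of order $3$, indexed by $c\in C$, and let $o$ be its identity. Write $|v|$ for the number of syllables in the reduced form of $v\in\G$. Write $[u,v]$ for the sequence of colors of the syllables of $u^{-1}v$. For $S\subseteq C$, let $\G_S$ be the subgroup generated by the $T_c$ with $c\in S$, and call its left cosets \emph{$S$-residues}. We abbreviate $\G_{S_x}$ to $\G_x$.

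A coset $vT_c$ is a \emph{panel} of color $c$. The points of $\G$ and the panels are the vertices of a tree, in which each panel is joined to its three points. The panels on the geodesic from $u$ to $v$ have the colors $[u,v]$. Each panel has one point of some length $n$ and two \emph{outer} points of length $n+1$.

Let $G^0$ be the group of permutations $g$ of $\G$ with $[gu,gv]=[u,v]$ for all $u,v$. It contains the left translations. Let $G$ be generated by $G^0$ and an involutive automorphism of $\G$ that permutes the $T_c$ by the sign change. Let $G_o$ be the stabilizer of $o$ in $G$.

\begin{lemma}\label{group}
\begin{enumerate}
\item[(i)] Two finite tuples $\bar u,\bar v$ with $[u_i,u_j]=[v_i,v_j]$ for all $i,j$ lie in the same $G^0$-orbit.
\item[(ii)] Every finite subset of $\G$ lies in a finite $G_o$-stable set on which $G_o$ acts through a $2$-group.
\item[(iii)] The classes of a $G$-invariant equivalence relation on $\G$ are the $S$-residues, for a set $S\subseteq C$ stable under the sign change.
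\end{enumerate}
\end{lemma}
\begin{proof}
(i) The map $u_i\mapsto v_i$ extends to a color-preserving isomorphism of the subtrees spanned by the tuples. This extends outward to the whole tree, since each point lies in one panel of each color and each panel has three points.

(ii) Take $B_n=\{v\in\G_D\mid |v|\le n\}$, with $n$ large and $D$ a large finite set stable under the sign change. An element of $G^0$ fixing $B_j$ pointwise acts on $B_{j+1}$ by interchanging outer points of panels. So the group induced by $G_o$ on $B_n$ has a normal series with factors of exponent at most $2$.

(iii) Let $S$ be the set of colors $c$ such that two distinct points of a panel of color $c$ are equivalent. By (i) this does not depend on the two points. Each $S$-residue lies in one class. Conversely, let $u\sim v$ with $u\ne v$. Let $\{v,v',v''\}$ be the last panel on the geodesic from $u$ to $v$, entered at $v''$. Since $[u,v']=[u,v]$, we have $u\sim v'$. Hence the color of this panel is in $S$ and $u\sim v''$. Induction on the distance gives $v\in u\G_S$.
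\end{proof}

A \emph{pattern} is a finite sequence $w=(U_1,\dots,U_r)$ of letters. Put $\G_w=\G_{U_1}\cdots\G_{U_r}$, and $\G_w=\{o\}$ if $r=0$. The sets $a\G_w$ are called \emph{basic}. Reducing a product only deletes or merges syllables, so
\begin{equation}\label{split}
v\in a\G_w\iff
\begin{array}{l}
[a,v]\text{ splits into $r$ consecutive, possibly empty, pieces}\\
\text{with colors in }U_1,\dots,U_r\text{ respectively.}
\end{array}
\end{equation}
We call $Y\subseteq\G$ \emph{convex} if it contains every panel that lies on a geodesic between two of its points. Intersections of convex sets are convex.

\begin{lemma}\label{convex}
\begin{enumerate}
\item[(i)] Basic sets and the subgroups $\G_D$, $D\subseteq C$, are convex.
\item[(ii)] Finitely many convex sets that meet pairwise have a common point.
\item[(iii)] If $Y$ is convex, then a panel of color $c\notin S$ contained in $Y\G_S$ is contained in $Y$.
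\end{enumerate}
\end{lemma}
\begin{proof}
(i) A panel between $u,v\in a\G_w$ lies on the geodesic from $a$ to one of them, say $u$. For each point $z$ of the panel, $[a,z]$ is an initial segment of $[a,u]$. Now apply (\ref{split}). The same argument applies to $\G_D$.

(ii) A nonempty convex set, together with the panels it contains, is the vertex set of a subtree. Finitely many pairwise meeting subtrees have a common vertex. This vertex is a common point or a common panel.

(iii) Two distinct points of the panel are joined to points $y,y'\in Y$ by paths with colors in $S$. These paths avoid the panel, so it lies between $y$ and $y'$.
\end{proof}

\begin{lemma}\label{chain}
For a pattern $w$ and a set $A\subseteq\G$, there is a finite $A_0\subseteq A$ with $\bigcap_{a\in A}a\G_w=\bigcap_{a\in A_0}a\G_w$.
\end{lemma}
\begin{proof}
This is clear if $A$ or $w$ is empty. Otherwise let $S$ be the last letter of $w$, and let $w'$ be the rest. By induction there is a finite nonempty $A_0\subseteq A$ with
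\[
Y':=\bigcap_{a\in A}a\G_{w'}=\bigcap_{a\in A_0}a\G_{w'}.
\]
The set $Y=\bigcap_{a\in A_0}a\G_w$ is convex. It is a union of $S$-residues, as is each $a\G_w$. If $Y$ contains at most one residue, adding at most one element to $A_0$ gives the full intersection.

Suppose that $Y$ contains at least two residues, and let $\rho$ be any of them. On a geodesic from $\rho$ to another residue in $Y$, take the first panel with color outside $S$. It meets $\rho$ and is contained in $Y$, hence in $Y'$ by Lemma \ref{convex}(iii). Thus $Y\subseteq Y'\G_S$, and this set lies in $a\G_w$ for all $a\in A$.
\end{proof}

\begin{definition}
A \emph{condition} on variables $v_1,\dots,v_l$ is a finite conjunction of relations $v_j\in v_i\G_w$. A function $\G^l\to k$ is \emph{tame} if it is a linear combination of indicator functions of conditions. It is \emph{invariant} if it is constant on $G$-orbits.
\end{definition}

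Tame functions take finitely many values and are $G^0$-invariant. They are closed under products, and under permuting, identifying and adding variables. Examples of invariant tame functions are the Kronecker symbol $\delta$ and the indicator $\theta_x(u,v)$ of the relation $v\in u\G_x$.

The indicator of any $G$-orbit in $\G^l$ is also tame. Indeed, $[u,v]=c_1\cdots c_r$ holds exactly when $v$ lies in $uT_{c_1}\cdots T_{c_r}$ but in none of the sets obtained by omitting a factor, and we may apply Lemma \ref{group}(i).

The next proposition is the point at which the lattice is recovered.

\begin{proposition}\label{relations}
Let $f(\omega;\bar v)$ be an invariant tame function. There is $x\in K$ such that $f$ depends on $\omega$ only through $\omega\G_x$, and the indicator of $\G_x$ is a polynomial in finitely many of the functions $f(\,\cdot\,;\bar b)$.
\end{proposition}
\begin{proof}
By Lemma \ref{group}(iii), the classes of the relation $f(\omega;\cdot)=f(\omega';\cdot)$ are the $S$-residues for some $S$ stable under the sign change. Let $\mathcal B$ be the Boolean algebra generated by the level sets of all the $f(\,\cdot\,;\bar b)$. It is $G$-stable. Its members are Boolean combinations of basic sets whose patterns belong to a fixed finite set.

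We first show that $\mathcal B$ has an atom. Otherwise, repeated splitting produces an infinite binary tree of nonempty members of $\mathcal B$. These are Boolean combinations of countably many basic sets $B_1,B_2,\dots$ with patterns in the fixed finite set. For each branch choose an ultrafilter $\mathcal U$ on $\G$ containing the sets along it, and put $J=\{n\mid B_n\in\mathcal U\}$. Distinct branches give distinct sets $J$. By Lemma \ref{chain}, $Y=\bigcap_{n\in J}B_n$ is a finite subintersection. Hence $Y\in\mathcal U$ and $J=\{n\mid Y\subseteq B_n\}$. So there are only countably many sets $J$, a contradiction.

An atom of $\mathcal B$ is a single class, so $\G_S\in\mathcal B$ by translation. As $f$ takes finitely many values, the indicator of $\G_S$ is a polynomial in finitely many $f(\,\cdot\,;\bar b)$. It remains to prove that $S=S_x$ for some $x$.

If $S=\emptyset$, take $x=1$. Otherwise $|S|\ge2$. Write $\G_S$ as a Boolean combination of finitely many sets $a_i\G_{w_i}$, with patterns of length at most $r$. Let $\bar S$ be the intersection of $C$ with those letters of the $w_i$ that contain $S$. This is a letter with more than one element, so it suffices to show $S=\bar S$.

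Choose distinct $c_1,\dots,c_p\in S$, with $p\ge2$, such that any letter of the $w_i$ containing them all contains $S$. Choose $z$ with $[o,z]=c_1\cdots c_p$. Suppose $c\in\bar S\setminus S$, take $o\ne t\in T_c$, and put
\[
v=z^{2n}\in\G_S,\qquad v'=z^ntz^n\notin\G_S .
\]
For large $n$, the sequence $[a_i,v']$ is obtained from $[a_i,v]$ by inserting $c$, with at least $r$ copies of $c_1\cdots c_p$ on each side. By (\ref{split}), $v'\in a_i\G_{w_i}$ implies $v\in a_i\G_{w_i}$.

Conversely, a splitting of $[a_i,v]$ has fewer than $r$ cuts. So on each side of the insertion there is an uncut copy of $c_1\cdots c_p$. The letters of the pieces containing these two copies contain $\bar S$. If the pieces differ, extend the first up to the beginning of the second copy, leaving the intermediate pieces empty. The color $c$ can now be inserted into the first piece, so $v'\in a_i\G_{w_i}$. Thus none of the sets $a_i\G_{w_i}$ separates $v$ from $v'$, a contradiction.
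\end{proof}

\section{Integration}

In this section we prove the following proposition.

\begin{proposition}\label{integral}
On the space of all functions $v\mapsto f(\bar a,v)$, with $f$ tame and $\bar a$ a tuple in $\G$, there is a linear form $\int dv$ with these properties.
\begin{enumerate}
\item[(i)] If $f$ is tame, so is $\bar a\mapsto\int f(\bar a,v)\,dv$. It is invariant if $f$ is.
\item[(ii)] $\int\theta_x(a,v)\,dv=\mu(x)$. In particular, taking $x=1$, the integral of a finitely supported function is the sum of its values.
\item[(iii)] $\iint f(\bar a,u,v)\,dv\,du=\iint f(\bar a,u,v)\,du\,dv$ for tame $f$.
\end{enumerate}
\end{proposition}

We define the integral by a recursion, and prove its consistency by comparison with growth series.

Fix a finite family $\mathcal S$ of letters that is closed under intersection and contains $C$ and $\emptyset$. Let $\alpha$ run over the atoms of the Boolean algebra of subsets of $C$ generated by $\mathcal S$. Let $m_\alpha$ be $|\alpha|$ if $\alpha$ is finite, and an indeterminate otherwise. Put
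\[
\chi_S=1-\tfrac23\sum_{\alpha\subseteq S}m_\alpha\quad(S\in\mathcal S),\qquad
R=\mathbb Z[\tfrac13][m_\alpha,\chi_S^{-1}].
\]
A finite set $D\subseteq C$ containing the finite atoms gives a homomorphism
\[
\ev_D:R\to\mathbb Q,\qquad m_\alpha\mapsto|\alpha\cap D|.
\]
For infinite $\alpha$, the numbers $|\alpha\cap D|$ can independently take all large values. Hence an element of $R$ killed by $\ev_D$ for all sufficiently large $D$ is zero.

Let $\phi$ be a condition on $\bar a,v$ with letters in $\mathcal S$. Reversing patterns where necessary, write it as the conjunction of a condition $\phi_0$ on $\bar a$ and relations $v\in a_i\G_{w_i}$. Here the $a_i$ are entries of $\bar a$, possibly repeated. Let $Y_\phi(\bar a)$ be the set of $v$ satisfying $\phi$. By Lemma \ref{convex}(ii), it is nonempty exactly when $\phi_0$ holds and $a_j\in a_i\G_{w_i}\G_{w_j}^{-1}$ for all $i,j$. This is again a condition; let $\eps_\phi(\bar a)$ be its indicator.

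We define $R$-linear combinations $I_\phi$, $I_\phi^\alpha$ of indicators of conditions on $\bar a$, by induction on the total length of the $w_i$. If some $w_i$ is empty, put $I_\phi=\eps_\phi$ and $I^\alpha_\phi=0$. Otherwise let $S$ be the intersection of the last letters of the $w_i$, with $S=C$ if there are no $w_i$. For each $\alpha\not\subseteq S$, choose one of these last letters that is disjoint from $\alpha$, and delete it to obtain a condition $\phi_\alpha$. Put
\begin{equation}\label{recursion}
\begin{aligned}
I^\alpha_\phi&=I^\alpha_{\phi_\alpha} &&(\alpha\not\subseteq S),\\
I_\phi&=\chi_S^{-1}\Big(\eps_\phi+\sum_{\alpha\not\subseteq S}I^\alpha_\phi\Big),\\
I^\alpha_\phi&=\tfrac23\,m_\alpha I_\phi &&(\alpha\subseteq S).
\end{aligned}
\end{equation}
All the conditions that occur have their letters in $\mathcal S$.

\begin{lemma}\label{growth}
If $\bar a$ lies in $\G_D$, then the series
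\[
Z_\phi(t)=\sum_{v\in Y_\phi(\bar a)\cap\G_D}t^{|v|}
\]
is a rational function, regular at $t=1$, with value $\ev_D I_\phi(\bar a)$ there.
\end{lemma}
\begin{proof}
The set $Y=Y_\phi(\bar a)\cap\G_D$ is convex. By Lemma \ref{convex}(ii) it is nonempty exactly when $\eps_\phi(\bar a)=1$. In that case it has a unique point of least length $h$. Every other point of $Y$ is an outer point of exactly one panel contained in $Y$. Let $Z^\alpha_\phi$ be the sum of $t^{|v|}$ over the outer points of the panels contained in $Y$ with color in $\alpha$. Then
\[
Z_\phi=\eps_\phi(\bar a)\,t^h+\sum_\alpha Z^\alpha_\phi .
\]
We prove the assertion by induction, together with its analogue for $Z^\alpha_\phi$ and $I^\alpha_\phi$. If some $w_i$ is empty, then $Y$ has at most one point and both are clear.

Otherwise, for $\alpha\not\subseteq S$ we have $Z^\alpha_\phi=Z^\alpha_{\phi_\alpha}$ by Lemma \ref{convex}(iii). For $c\in S\cap D$, the set $Y$ is a disjoint union of panels of color $c$. Hence
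\[
Z^\alpha_\phi=|\alpha\cap D|\,\frac{2t}{1+2t}\,Z_\phi\qquad(\alpha\subseteq S).
\]
Since $1-\frac23|S\cap D|\ne0$, these equations determine $Z_\phi$ as a rational function regular at $1$. At $t=1$ they become (\ref{recursion}).
\end{proof}

For a condition $\phi$ on $\bar a,u,v$, we may apply the recursion first to $v$ and then, by linearity, to $u$. Denote the result by $I_uI_v\phi$.

\begin{lemma}\label{fubini}
We have $I_uI_v\phi(\bar a)=I_vI_u\phi(\bar a)$ for all $\bar a$.
\end{lemma}
\begin{proof}
It suffices to prove this after applying $\ev_D$, where $\bar a$ lies in $\G_D$. We work inside $\G_D$, and write the empty pattern as $(\emptyset)$. Let $\mathcal P$ be the Boolean algebra of subsets of $\G_D$ generated by the sets $a\G_w\cap\G_D$, $a\in\G_D$, and by the sets of elements with a given first syllable or a given last syllable.

We claim that each $Q\in\mathcal P$ has a rational growth series $\sum_{q\in Q}t^{|q|}$, regular at $1$. Read the syllables of $q$ from the left. For each basic set $a\G_{U_1}\cdots\G_{U_r}$ used to define $Q$, record the least $j\ge1$ such that the part already read lies in $a\G_{U_1}\cdots\G_{U_j}$, with $j=\infty$ if there is none. Once that part is longer than all the $a$, reading a color $c$ replaces $j$ by the least $j'\ge j$ with $c\in U_{j'}$, or by $\infty$. So the records never decrease, and the colors leaving a given list of records unchanged form a set $S\subseteq D$.

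Take as a state the list of records together with the last syllable. The transfer matrix is block triangular. The nonzero eigenvalues of a diagonal block are those of the matrix, indexed by the $2|S|$ syllables with color in $S$, whose entry is $1$ when the colors differ and $0$ otherwise. They lie in $\{2|S|-2,-2\}$. Thus $1$ is not an eigenvalue. Summing over the finitely many initial segments proves the claim.

Next, write $u=pu'$ and $v=pv'$, where $p$ is the longest common initial sequence of syllables. The triples $(p,u',v')$ obtained in this way are characterized by restrictions on first and last syllables. We claim that those for which $\phi$ holds form a finite disjoint union of products of three members of $\mathcal P$. It is enough to check each relation in $\phi$, with $w=(U_1,\dots,U_r)$. If $|p|>|a|$, then by (\ref{split}) the relation $u\in a\G_w$ holds exactly when
\[
p\in a\G_{U_1}\cdots\G_{U_j}\quad\text{and}\quad u'\in\G_{U_j}\cdots\G_{U_r}\qquad\text{for some }j.
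\]
For each of the finitely many other $p$, it says $u'\in p^{-1}a\G_w$. The relation $v\in a\G_w$ is treated in the same way. Finally, $v\in u\G_w$ holds exactly when $u'\in\G_{U_j}\cdots\G_{U_1}$ and $v'\in\G_{U_j}\cdots\G_{U_r}$ for some $j$. This remains true if the first syllables of $u'$ and $v'$ have the same color, because they differ and so merge into one nontrivial syllable of $u'^{-1}v'$.

Consequently
\[
\sum_{\phi(\bar a,u,v)}s^{|u|}t^{|v|}=\sum_i A_i(st)B_i(s)B_i'(t),
\]
where the right side is a finite sum and all its factors are rational and regular at $1$. On either side the coefficient of $s^n$ is a rational function of $t$, regular at $1$. We put $t=1$ in each coefficient and use Lemma \ref{growth} to obtain
\[
\sum_{u\in\G_D}s^{|u|}\ev_D I_v\phi(\bar a,u)=\sum_iA_i(s)B_i(s)B'_i(1).
\]
Lemma \ref{growth} now gives $\ev_DI_uI_v\phi(\bar a)=\sum_iA_i(1)B_i(1)B'_i(1)$. The other order of integration gives the same number.
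\end{proof}

\begin{proof}[Proof of Proposition \ref{integral}]
The indicators of the nonempty letters span a unital algebra of $k$-valued functions on $C$. They are linearly independent. Indeed, if some $S_x$ occurs in a relation, take $x$ minimal and evaluate at a color $(x,j)$ that is not among the singletons in the relation. So there is a linear form $m$ on this algebra with
\[
m(\{c\})=1,\qquad m(S_x)=\tfrac32\big(1-\mu(x)^{-1}\big).
\]
It defines a homomorphism $R\to k$, $m_\alpha\mapsto m(\alpha)$, which sends $\chi_{S_x}$ to $\mu(x)^{-1}$. We define the integral of the indicator of $Y_\phi(\bar a)$ to be the image of $I_\phi(\bar a)$ in $k$.

Enlarging $\mathcal S$ induces a homomorphism of the rings $R$, compatible with the $\ev_D$ and with the maps to $k$. We may therefore compare finitely many $I_\phi(\bar a)$ in one ring. By Lemma \ref{growth}, an integral linear relation among indicators of sets $Y_\phi(\bar a)$ holds also among the corresponding $\ev_DI_\phi(\bar a)$, for all large $D$. Hence it holds among the $I_\phi(\bar a)$ themselves. So our definition is independent of all choices and extends additively to the integral span of these indicators. That span is a unital ring. We thus obtain a finitely additive measure on the Boolean algebra generated by the sets $Y_\phi(\bar a)$, and hence a $k$-linear form.

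The first assertion of (i) holds by construction. The sign change permutes the letters, preserves $m$, and respects the recursion. So the integral is $G$-invariant, which gives the second assertion. For the condition $v\in a\G_x$, the recursion gives $\chi_{S_x}^{-1}$, which proves (ii). Part (iii) follows from Lemma \ref{fubini}.
\end{proof}

\section{Markov extensions of algebras of kernels}

By a \emph{word} we mean a finite, possibly empty, sequence of positive integers. For words $\bi,\bj$ of lengths $|\bi|,|\bj|$, let $M(\bi,\bj)$ be a copy of the space of invariant tame functions
\[
f(\omega;\bar u;\bar v),\qquad \omega\in\G,\quad \bar u\in\G^{|\bi|},\quad \bar v\in\G^{|\bj|}.
\]
We call $(\bi,\bj)$ the \emph{type} of $f$. For $f\in M(\bi,\bj)$, $g\in M(\bj,\bl)$ and a word $\bk$, define $f\circ g\in M(\bi,\bl)$ and $f^{\bk}\in M(\bi\bk,\bj\bk)$ by
\begin{align*}
(f\circ g)(\omega;\bar u;\bar v)&=\int f(\omega;\bar u;\bar z)\,g(\omega;\bar z;\bar v)\,d\bar z,\\
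f^{\bk}(\omega;\bar u,\bar u';\bar v,\bar v')&=f(\omega;\bar u;\bar v)\,\delta(\bar u',\bar v').
\end{align*}
By Proposition \ref{integral}, composition is associative, $(f\circ g)^{\bk}=f^{\bk}\circ g^{\bk}$, and $(f^{\bk})^{\bl}=f^{\bk\bl}$. On $M=\bigoplus_{\bi,\bj}M(\bi,\bj)$ define a product by
\begin{equation}\label{product}
fg=\begin{cases}
f^{\bk}\circ g&\text{if }f\in M(\bi,\bj),\ g\in M(\bj\bk,\bl),\\
f\circ g^{\bk}&\text{if }f\in M(\bi,\bj\bk),\ g\in M(\bj,\bl),\\
0&\text{for all other pairs of types.}
\end{cases}
\end{equation}
Types multiply like the monomials $s_{\bi}s_{\bj}^*$ subject to $s_i^*s_j=\delta_{ij}$, and this multiplication is associative. When a product of three types is nonzero, both bracketings of $fgh$ equal $f^{\bk_1}\circ g^{\bk_2}\circ h^{\bk_3}$, where the $\bk_i$ are determined by the type of the product. Hence $M$ is an associative algebra. Its unit is the constant $1$ in $M(\emptyset,\emptyset)=k$.

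We write $f(\omega)g(\omega')$ for the same product with the first variables of the factors kept distinct. It is associative for the same reason.

\begin{definition}
For $x\in K$, let $P_x\subseteq M$ be the subalgebra of elements that depend on $\omega$ only through $\omega\G_x$. Put $N=P_0$.
\end{definition}

Thus $P_1=M$, and $N$ consists of the elements independent of $\omega$. We have $P_x\subseteq P_z$ if and only if $x\le z$. For the necessity, note that $\theta_x(\omega,v)$ depends only on $\omega\G_z$ precisely when $S_z\subseteq S_x$.

Define $T:M\to k$ to be zero on $M(\bi,\bj)$ for $\bi\ne\bj$, and
\[
T(f)=\int f(\omega;\bar v;\bar v)\,d\bar v\qquad(f\in M(\bi,\bi)).
\]
The right side is an invariant function of $\omega$, hence a constant.

\begin{proposition}\label{markov}
For $x\le z$, the extension $P_z/P_x$ is a Markov extension of index $\mu(x)/\mu(z)$, with trace $T$.
\end{proposition}
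\begin{proof}
Define $E:P_z\to P_x$ by
\[
E(f)(\omega)=\mu(x)^{-1}\int\theta_x(\omega,\omega')f(\omega')\,d\omega'.
\]
By Proposition \ref{integral}, this is a $P_x$-bimodule map with $E(1)=1$ and $T\circ E=T$.

Let $\xi$ and $\eta$ be the function $\theta_z(\omega,v)$, placed in $M(\emptyset,(1))$ and in $M((1),\emptyset)$ respectively. Both lie in $P_z$, and
\[
\xi(\omega)\eta(\omega')=\mu(z)\,\theta_z(\omega,\omega')\,1 .
\]
Since $\theta_x\theta_z=\theta_z$, we compute for $f\in P_z$:
\[
\big(\xi E(\eta f)\big)(\omega)
=\frac{\mu(z)}{\mu(x)}\int\theta_z(\omega,\omega')f(\omega')\,d\omega'
=\frac{\mu(z)^2}{\mu(x)}\,f(\omega).
\]
The same computation gives this value for $E(f\xi)\eta$. So $\mu(x)\mu(z)^{-2}\xi$ and $\eta$ are dual bases, and their product is $\mu(x)/\mu(z)$.

Clearly $T(1)=1$. Let $f,g$ be homogeneous, and suppose that $fg$ or $gf$ has a type with two equal words. After possibly interchanging $f$ and $g$, we then have $f\in M(\bi,\bj)$ and $g\in M(\bj\bk,\bi\bk)$. In this case $fg=f^{\bk}\circ g$ and $gf=g\circ f^{\bk}$, and $T(fg)=T(gf)$ by Proposition \ref{integral}(iii). In all other cases both sides vanish. Hence $T$ is a trace on $M$.
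\end{proof}

\begin{proposition}\label{irreducible}
We have $C_M(N)=k1$.
\end{proposition}
\begin{proof}
Let $p\in C_M(N)$. Choose a positive integer $e$ that does not occur in the type of any nonzero component of $p$. Let $\sigma,\sigma'\in N$ be the constant function $1$, placed in $M(\emptyset,(e))$ and in $M((e),\emptyset)$. Then $\sigma\sigma'=\mu(0)1$, so $\mu(0)p=\sigma p\sigma'$. By (\ref{product}), only the component of $p$ of type $(\emptyset,\emptyset)$ contributes to $\sigma p\sigma'$. Hence $p$ is a scalar.
\end{proof}

\section{The intermediate rings}

Let $P\subseteq M$ be an $N$-subbimodule. Let $\widehat P$ be the set of invariant tame functions $f(\omega;\bar v)$, in any number of variables, that belong to $P$ when placed in $M(\emptyset,\bh)$ for every word $\bh$ of the appropriate length.

\begin{lemma}\label{components}
An element of $M$ lies in $P$ if and only if each of its components $f(\omega;\bar u;\bar v)$, regarded as a function of $\omega$ and the tuple $(\bar u,\bar v)$, lies in $\widehat P$.
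\end{lemma}
\begin{proof}
For $f\in M(\bi,\bj)$ and $|\bh|=|\bi|+|\bj|$, let $\hat f\in M(\emptyset,\bh)$ be the same function. Then $f=\hat f\gamma$, where $\gamma\in N$ has type $(\bh\bi,\bj)$ and
\[
\gamma(\bar u_0,\bar v_0,\bar u;\bar v)=\delta(\bar u_0,\bar u)\,\delta(\bar v_0,\bar v).
\]
This proves sufficiency.

Conversely, let $0\ne p\in P$, and choose a nonzero component $f\in M(\bi,\bj)$ of $p$ with $|\bi|$ minimal. Choose $e$ as in the proof of Proposition \ref{irreducible}, and let $\be$ consist of $|\bi|+1$ copies of $e$. Define $\alpha,\beta\in N$, of types $(\emptyset,\bi\be)$ and $(\bj\be,\bh)$, by
\[
\alpha(\bar u,\bar u',z)=\delta(\bar u,\bar u'),\qquad
\beta(\bar v,\bar u',z;\bar u_0,\bar v_0)=\delta(\bar u',\bar u_0)\,\delta(\bar v,\bar v_0).
\]
Then $\alpha f\beta=\mu(0)\hat f$.

Suppose that $\alpha f'\beta\neq0$ for a component $f'$ of $p$, of type $(\bi',\bj')$. Since $e$ does not occur in $\bi'$, the word $\bi'$ is an initial segment of $\bi$. So $\bi'=\bi$ by minimality. One of $\bj'\be$ and $\bj\be$ is then an initial segment of the other, which forces $\bj'=\bj$. Hence $\alpha p\beta=\mu(0)\hat f$. It follows that $\hat f\in P$ for every $\bh$, and so $f\in P$. We conclude by induction, applied to $p-f$.
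\end{proof}

\begin{lemma}\label{generation}
Let $P$ be an intermediate ring of $M/N$, and let $f\in\widehat P$. There is $x\in K$ such that $P_x\subseteq P$ and $f$ depends on $\omega$ only through $\omega\G_x$.
\end{lemma}
\begin{proof}
By (\ref{product}) and Lemma \ref{components}, the set $\widehat P$ contains $1$ and is closed under the operations
\begin{equation}\label{operations}
(g,g')\mapsto g(\omega;\bar v)\,g'(\omega;\bar v'),\qquad
g\mapsto\int g(\omega;\bar z)\,h(\bar z;\bar v)\,d\bar z,
\end{equation}
where $h$ is any invariant tame function.

Take $x$ as in Proposition \ref{relations}. By the first operation, there are $f_j\in\widehat P$, tuples $\bar b_j$ and scalars $c_j$ with
\begin{equation}\label{poly}
\theta_x(\omega,o)=\sum_jc_jf_j(\omega;\bar b_j).
\end{equation}
Let $h_j(\bar z;v)$ be the indicator of the $G$-orbit of $(\bar b_j,o)$. Let $n_j$ be the size of the $G_o$-orbit of $\bar b_j$. The left side of (\ref{poly}) is $G_o$-invariant, so (\ref{poly}) remains true when one element of $G_o$ is applied to all the $\bar b_j$. By Lemma \ref{group}(ii), we may average these identities over a finite $2$-group. This gives
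\[
\theta_x(\omega,v)=\sum_j\frac{c_j}{n_j}\int f_j(\omega;\bar z)\,h_j(\bar z;v)\,d\bar z
\]
for $v=o$, and then for all $v$ by invariance. Therefore $\theta_x\in\widehat P$.

Any invariant tame $g$ that depends on $\omega$ only through $\omega\G_x$ satisfies
\[
g(\omega;\bar v)=\mu(x)^{-1}\int\theta_x(\omega,z)\,g(z;\bar v)\,dz,
\]
and so lies in $\widehat P$. Lemma \ref{components} now gives $P_x\subseteq P$.
\end{proof}

\begin{proposition}\label{simple}
Each algebra $P_x$ is simple.
\end{proposition}
\begin{proof}
By Lemma \ref{components}, a nonzero ideal of $P_x$ contains a nonzero $f$ of some type $(\emptyset,\bh)$. By invariance, $f(o;\bar b)\ne0$ for some $\bar b$. Let $h(\bar z;v)$ be the indicator of the $G$-orbit of $(\bar b,o)$. Let $n$ be the size of the $G_o$-orbit of $\bar b$, a power of $2$. Define $g\in P_x$, of type $(\bh,\emptyset)$, by
\[
g(\omega;\bar z)=\int\theta_x(\omega,v)\,h(\bar z;v)\,dv .
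\]
Since $f\in P_x$, we have
\[
fg=\int\theta_x(\omega,v)\int f(v;\bar z)\,h(\bar z;v)\,d\bar z\,dv=\mu(x)\,n\,f(o;\bar b)\,1 .
\]
So the ideal contains a nonzero scalar.
\end{proof}

\begin{theorem}\label{galois}
The map $J\mapsto P_J=\bigcup_{x\in J}P_x$ is an isomorphism from the lattice of ideals of $K$ onto $\Lat(M/N)$. Every $P_J$ is simple with center $k1$. For $x\le z$, the extension $P_z/P_x$ is a symmetric Markov extension with trivial centralizer and index $\mu(x)/\mu(z)$.
\end{theorem}
\begin{proof}
Each $P_J$ is a directed union of simple unital subalgebras, hence a simple intermediate ring. Its center lies in $C_M(N)=k1$. If $P_x\subseteq P_J$, then $\theta_x$, placed in $M(\emptyset,(1))$, lies in some $P_z$ with $z\in J$. Then $x\le z$, so $x\in J$. Thus $P_J\subseteq P_{J'}$ if and only if $J\subseteq J'$.

Let $P$ be any intermediate ring, and put $J=\{x\mid P_x\subseteq P\}$. This set is downward closed and contains $0$. If $x,x'\in J$, then the operations (\ref{operations}) show that
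\[
\theta_{x\vee x'}(\omega,v)=\theta_x(\omega,v)\,\theta_{x'}(\omega,v)
\]
lies in $\widehat P$. The last paragraph of the proof of Lemma \ref{generation} then gives $x\vee x'\in J$. So $J$ is an ideal, and $P=P_J$ by Lemmas \ref{components} and \ref{generation}.

The last assertion follows from Propositions \ref{markov} and \ref{irreducible}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (1)$\Rightarrow$(3), let $K$ be the semilattice of compact elements of $L$. Choose $\mu$ with $\mu(0)=\lambda^{-1}$ and apply Theorem \ref{galois}. The implication (3)$\Rightarrow$(2) is trivial.

For (2)$\Rightarrow$(1), the lattice $\Lat(M/N)$ of any ring extension is algebraic, its compact elements being the subrings finitely generated over $N$. In a Frobenius extension, $M$ is generated over $N$ by the dual bases, so it is compact.
\end{proof}

\begin{remark}\label{limits}
Let $M_1=\End(M_N)$ be the basic construction of the extension in Theorem \ref{galois}. The indicator $h$ of each $G$-orbit in $\G^2$ defines an $N$-bimodule endomorphism
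\[
f\mapsto\int h(\omega,\omega')f(\omega')\,d\omega'
\]
of $M$. Applying these maps to $\delta(\omega,v)$ shows that they are linearly independent. Hence the second centralizer $C_{M_1}(N)=\End({}_NM_N)$ is infinite dimensional. The extension therefore does not have depth two in the sense of \cite{KN}, and it lies outside the finiteness theorems of \cite{W} and \cite{AGP}. A subfactor of finite index has a finite dimensional second centralizer, so the present construction does not decide Watatani's original question.
\end{remark}

\end{document}
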